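# The Correlation Time of Rayleigh-Bénard Convection near Onset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris, Bodenschatz, Cannell and Ahlers found that the correlation length $\xi$ and time $\tau$ of spiral-defect chaos vary as $\epsilon^{-0.43}$ and $\epsilon^{-1.43}$ with the reduced Rayleigh number $\epsilon$, and left these laws unexplained. From the three-dimensional Boussinesq equations with rigid plates we prove that, near onset, $\tau^{-1}\le CJ(\xi^{-1}+J)$. Here $J$ is the peak intensity of a weak convective flow, and $C$ does not depend on the aspect ratio. For the usual amplitude scaling $J=O(\epsilon)$ this gives $\tau\ge c\,\epsilon^{-3/2}$, and an inequality between the two exponents which the measured values satisfy with equality. With no assumption on the amplitude, every weak solution in a periodic cell of side $\Gamma\le K\epsilon^{-1/2}$ has $\tau\ge c\,\Gamma^{-2/5}\epsilon^{-3/2}$. Both bounds exclude ordinary critical slowing down, $\tau\sim1/\epsilon$.

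## I. Introduction

A state of spatio-temporal chaos is usually summarized by a correlation length and a correlation time. Morris, Bodenschatz, Cannell and Ahlers [1] extracted both from the structure factor of spiral-defect chaos (SDC) in Rayleigh-Bénard convection. In terms of $\epsilon=R/R_c-1$, where $R$ is the Rayleigh number and $R_c$ its value at onset, they obtained

$$\xi\propto\epsilon^{-\alpha},\quad \alpha=0.43\pm0.05;\qquad \tau\propto\epsilon^{-\beta},\quad\beta=1.43\pm0.05 .$$

The first exponent is close to the value $1/2$ set by the width of the unstable band. The second is more surprising, because linear growth rates and nonlinear saturation rates are both of order $\epsilon$ and suggest $\beta=1$.

The ingredients of an explanation are known at a formal level [2]. At lowest order the dynamics near onset relaxes a potential [3–5] and cannot sustain motion. Mean flows and other non-potential corrections [6,7] enter at higher order when the plates are rigid, and suppressing the mean flow in simulations destroys SDC [8].

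The work closest to ours is that of Li, Xi and Gunton [9]. They applied a random phase approximation and a scaling hypothesis to a generalized Swift-Hohenberg model, and found $\alpha\ge1/2$ and a mean-square vertical vorticity proportional to $(\epsilon/\xi)^2$. A mean flow of that size suggests an advection rate $\epsilon/\xi$. We know of no earlier proof that such a rate limits the dynamics of the fluid equations.

We give such a proof here, without a model equation or a statistical closure. The results are lower bounds on $\tau$, valid for small $\epsilon$.

Section II introduces the equations. In Sec. III we describe the mechanism, state the two theorems and prove them. Section IV compares them with the measurements and sets out their limits, and Sec. V concludes.

## II. The Equations of Motion

We measure lengths in units of the depth and time in units of the vertical thermal diffusion time. The cell $\Omega$ consists of points $(x,z)$ with $|z|<1/2$ and $x$ in a square torus of side $\Gamma\ge1$. The velocity $u=(v,w)$, with horizontal part $v$, and the scaled temperature deviation $\theta$ obey

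$$\sigma^{-1}(u_t+u\cdot\nabla u)=\Delta u-\nabla p+\sqrt R\,\theta e_z,\qquad \theta_t+u\cdot\nabla\theta=\Delta\theta+\sqrt R\,w,\qquad\nabla\cdot u=0. \tag{1}$$

Both $u$ and $\theta$ vanish on the plates, and all fields, including $p$, are periodic. The Prandtl number $\sigma>0$ is fixed. We put $h=\epsilon^{1/2}$. The notation $f\lesssim g$ means $f\le Cg$ with $C$ independent of $\epsilon$, $\Gamma$ and the solution, and $f\asymp g$ means that both $f\lesssim g$ and $g\lesssim f$.

For $U=(u,\theta)$ let $U\cdot\tilde U=\sigma^{-1}u\cdot\tilde u+\theta\tilde\theta$ and $(U,\tilde U)=\int_\Omega U\cdot\tilde U$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms, and $|U|_1=|U|+|\nabla U|$ pointwise. Define

$$a(U,\tilde U)=\int_\Omega\Big(\nabla u:\nabla\tilde u+\nabla\theta\cdot\nabla\tilde\theta-\sqrt R\,(w\tilde\theta+\theta\tilde w)\Big),\qquad b(F,G,\Phi)=\int_\Omega(u_F\cdot\nabla G)\cdot\Phi .$$

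A field is *admissible* if its velocity is solenoidal and it vanishes on the plates. For admissible $F$ we have $b(F,G,\Phi)=-b(F,\Phi,G)$.

Reflection in the midplane splits the solution as $U=X+Y$. In $X$ the components $w,\theta$ are even in $z$ and $v$ is odd, while $Y$ has the opposite parities. The rolls belong to $X$. The mean flow and the distortion of the mean temperature belong to $Y$. For admissible $\Phi$ of type $X$ and of type $Y$ respectively, Eq. (1) gives

$$(X_t,\Phi)+a(X,\Phi)+b(X,Y,\Phi)+b(Y,X,\Phi)=0, \tag{2}$$

$$(Y_t,\Phi)+a(Y,\Phi)+b(X,X,\Phi)+b(Y,Y,\Phi)=0. \tag{3}$$

We take the classical results on the linear problem as given [2,10]. At $R=R_c\approx1708$ the form $a$ is nonnegative. At horizontal wavevector $q$ its kernel is trivial unless $k=|q|$ equals $k_c\approx3.117$. There it is spanned by one mode of type $X$, whose vertical velocity and temperature profiles are positive between the plates. The lowest eigenvalue has a nondegenerate minimum at $k_c$.

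Fix a small $\delta_0>0$. For small $\epsilon$ and $|k-k_c|\le3\delta_0$, the lowest eigenvalue is then simple, and it differs by $O(\epsilon)$ from a quantity comparable to $(k-k_c)^2$. Its eigenvector

$$e(q)=(iqW_k',\;k^2W_k,\;\Theta_k),\qquad\int\Theta_k\,dz=1,$$

is smooth in $q$. Let $P$ be the orthogonal projection onto these modes with $|k-k_c|\le\delta_0$. We write $X_s=(1-P)X$ and $U_s=X_s+Y$.

As a model of the shadowgraph signal we use the depth-averaged temperature, restricted to the primary ring:

$$\hat\psi(q)=\chi(|q|)\int\hat\theta(q,z)\,dz .$$

Here $\chi$ is smooth, equals one for $|k-k_c|\le\delta_0$, and is supported in $|k-k_c|<2\delta_0$. The signal $\psi$ depends only on $X$. Let $\delta$ be the Fourier multiplier $|q|-k_c$. Then $\|U\|_1\lesssim\|\psi\|+\|U_s\|_1$, and

$$a(\Phi,\Phi)\gtrsim\|\Phi\|_1^2\quad\text{for admissible }\Phi\text{ with }P\Phi=0, \tag{4}$$

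$$a(U,U)+C_0\epsilon\|U\|^2\asymp\mathcal D:=\epsilon\|U\|^2+\|\delta\psi\|^2+\|U_s\|_1^2 . \tag{5}$$

The gap (4) is uniform in $q$. At large $q$ diffusion dominates. As $q\to0$, incompressibility makes the buoyancy term $O(|q|)$, and the no-slip condition supplies a Poincaré inequality. Compactness covers the remaining $q$.

We also use the standard theory of Navier-Stokes type systems [11]:

- A Leray-Hopf solution satisfies the energy inequality from almost every time.
- From any such time at which it lies in $H^1$, it coincides with the strong solution, which is smooth for as long as its $H^1$ norm stays bounded.
- A bounded solution is smooth, and its derivatives are bounded at late times.

## III. Persistent Time Dependence

### A. Qualitative features

This subsection is only a guide to the proof. Suppose that all wavevectors of the pattern had the same modulus. The cubic interaction would then derive from a potential, and the pattern would come to rest. The leading non-potential force is therefore proportional both to the intensity of the flow and to the spread $1/\xi$ of the moduli. With an intensity of order $\epsilon$ and a spread of order $\epsilon^{1/2}$, it can sustain a rate of order $\epsilon^{3/2}$.

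To prove this we show that the leading non-potential term is built from currents that are conserved for solutions of the Helmholtz equation. Every remaining term is then bounded with constants independent of $\Gamma$.

### B. Length and time scales from the structure factor

Let $\langle\cdot\rangle$ be the long-time average, taken as a Banach limit. Put $[F]=\langle\|F\|^2\rangle^{1/2}$ and $[F]_1=\langle\|F\|_1^2\rangle^{1/2}$. We consider convecting states, for which $[\psi]>0$.

The time-averaged structure factor is $S(q)=\langle|\hat\psi(q)|^2\rangle$. As in Ref. [1], $\bar k$ and $\xi^{-2}$ are the mean and the variance of $|q|$ under $S$. We define the correlation time by

$$\tau^{-1}=[\psi_t]/[\psi],$$

which is the root-mean-square frequency of $S(q,\omega)$.

A lower bound on this $\tau$ also bounds the decay time of correlations. Indeed $[\psi(\cdot+s)-\psi]\le|s|\,[\psi_t]$, so the normalized autocorrelation of $\psi$ at lag $s$ is at least $1-s^2/2\tau^2$. It cannot fall below one half before $s=\tau$.

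The local and peak intensities are

$$I=|X|^2+|Y|,\qquad J=\limsup_{t\to\infty}\,\sup_\Omega I .$$

The usual weakly nonlinear scaling, $X=O(\epsilon^{1/2})$ and $Y=O(\epsilon)$, is the statement $J=O(\epsilon)$.

**Theorem 1.** *There are $\epsilon_0,J_0,C>0$, independent of $\Gamma$, such that for $0<\epsilon\le\epsilon_0$ every convecting solution with $J\le J_0$ satisfies $\xi^{-1}\le C\epsilon^{1/2}$ and*

$$\tau^{-1}\le CJ\,(\xi^{-1}+J),\qquad \tau^{-1}\le CJ\,\epsilon^{1/2}. \tag{6}$$

In particular, any family of states with $J=O(\epsilon)$ has $\tau\ge c\,\epsilon^{-3/2}$, whatever its aspect ratios. If $\xi$ and $\tau$ follow power laws in such a family, then

$$\alpha\ge\tfrac12,\qquad\beta\ge1+\min(\alpha,1). \tag{7}$$

The second theorem assumes nothing about the amplitude or the regularity of the solution.

**Theorem 2.** *For each $K\ge1$ there are $\epsilon_K,c_K>0$ with the following property. If $0<\epsilon\le\epsilon_K$ and $1\le\Gamma\le K\epsilon^{-1/2}$, then every Leray-Hopf solution is eventually smooth, and every convecting one satisfies*

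$$\tau\ge c_K\,\Gamma^{-2/5}\epsilon^{-3/2}\ge c_KK^{-2/5}\,\epsilon^{-13/10}. \tag{8}$$

### C. The width of the ring

Suppose that $J\le J_0$. The solution is then eventually smooth, and time derivatives of bounded quantities average to zero.

The energy balance gives $\langle a(U,U)\rangle=0$. By Eq. (5), $\langle\mathcal D\rangle\lesssim\epsilon[U]^2\lesssim\epsilon([\psi]^2+[U_s]^2)$. Hence

$$[Y]_1+[X_s]_1+[\delta\psi]\lesssim h[\psi],\qquad[X]\lesssim[\psi]. \tag{9}$$

The variance of $|q|$ is at most its second moment about $k_c$, so $\xi^{-1}\lesssim h$. This elementary bound is the rigorous counterpart of the inequality $\alpha\ge1/2$ of Ref. [9].

Next take $\Phi=Y$ in Eq. (3) and $\Phi=X_s$ in Eq. (2). In each nonlinear term, move the derivative onto the test function. Averaging and using Eq. (4) gives

$$[Y]_1\lesssim J^{1/2}[\psi],\qquad[X_s]_1\lesssim J^{1/2}[Y]. \tag{10}$$

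### D. An approximate Lyapunov functional

The estimates in this subsection hold at each instant for a smooth solution. In them $J$ may be any upper bound for $I$ at that instant.

Fix $k_0$ with $|k_0-k_c|\le2\delta_0$. Write $W=W_{k_0}$, $\Theta=\Theta_{k_0}$ and $D=\Delta_\perp+k_0^2$, where $\perp$ denotes horizontal derivatives. For a function $f(x)$ put

$$Ef=(W'\nabla_\perp f,\;k_0^2Wf,\;\Theta f),\qquad N(f)^2=\sup_y\int_\Omega I(x+y,z)\,|f(x)|^2 .$$

Clearly $N(f)\le J^{1/2}\|f\|$.

By a *filter* $\mathcal K$ we mean a horizontal Fourier multiplier whose symbol is smooth and compactly supported, and may depend smoothly on $z$. Its kernel on $\mathbb R^2$ is $O((1+|x|)^{-3})$. Derivatives act as filters on band-limited functions. Moreover, $|\mathcal K\psi|$ is bounded by the convolution of such a kernel with $\int|X|\,dz$. Minkowski's inequality therefore gives, uniformly in $y$,

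$$|\mathcal K\psi|\lesssim J^{1/2},\qquad\|I^{1/2}\mathcal Kf\|+\|(\mathcal K'\psi)(\cdot+y)\,\mathcal Kf\|\lesssim N(f). \tag{11}$$

Let $V=\sum_q\hat\psi(q)e(q)e^{iq\cdot x}$ and $H=X-E\psi$. The difference $X-V$ vanishes when $X=PX$, so $\|X-V\|_1\lesssim\|X_s\|_1$. The same holds for time derivatives and in $H^2$. The symbol of $V-E\psi$ vanishes on $|q|=k_0$, so $V-E\psi$ is a filter applied to $D\psi$. Define

$$n=N(D\psi)+J^{1/2}\|X_s\|_1,\qquad r=N(\psi_t)+J^{1/2}\|\partial_tX_s\|_1 .$$

Then Eq. (11) yields

$$\big\|(I^{1/2}+|E\psi|_1)\,|H|_1\big\|\lesssim n,\qquad\big\|I^{1/2}(|X_t|_1+|E\psi_t|_1)\big\|\lesssim r. \tag{12}$$

**Lemma 1.** *There is a functional*

$$\mathcal F=a(X,X)+\tfrac12a(Y,Y)+(Y,Y_t)+O\big(n(\|Y\|+\|\psi\|_{L^4}^2)\big) \tag{13}$$

*such that*

$$\frac{d\mathcal F}{dt}+2\|X_t\|^2\lesssim(r+\|Y_t\|)\,(\|Y_t\|+n+J\|Y\|_1). \tag{14}$$

*Proof.* (i) *An exact identity.* Take $\Phi=2X_t$ in Eq. (2), and subtract Eq. (3) with $\Phi=Y_t$. Use

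$$b(X,X,Y_t)=\tfrac d{dt}b(X,X,Y)-b(X_t,X,Y)-b(X,X_t,Y).$$

The result is

$$\frac{d\mathcal F_0}{dt}+2\|X_t\|^2=\|Y_t\|^2+b(Y,Y,Y_t)+\mathcal A(X,X_t;Y), \tag{15}$$

where

$$\mathcal F_0=a(X,X)-\tfrac12a(Y,Y)-b(X,X,Y),$$

$$\mathcal A(F,G;Y)=b(F,G,Y)-b(G,F,Y)-b(Y,F,G)+b(Y,G,F).$$

By Eq. (3) with $\Phi=Y$, $\mathcal F_0$ equals the first three terms of Eq. (13). Also $|b(Y,Y,Y_t)|\lesssim J\|Y\|_1\|Y_t\|$. It remains to treat $\mathcal A$.

(ii) *Removal of $H$.* Substituting $X=E\psi+H$ gives

$$\begin{aligned}\mathcal A(X,X_t;Y)={}&\mathcal A(E\psi,E\psi_t;Y)+\tfrac d{dt}\mathcal A(E\psi,H;Y)\\&+\mathcal A(H,X_t;Y)-\mathcal A(E\psi_t,H;Y)-\mathcal A(E\psi,H;Y_t).\end{aligned}$$

We have $|\mathcal A(F,G;Y)|\lesssim\int|Y||F|_1|G|_1$ and $|Y|\le I$. By Eq. (12), the second line is $O(nr+n\|Y_t\|)$. The quantity $\mathcal A(E\psi,H;Y)$ is $O(n\|Y\|)$, and we subtract it from $\mathcal F_0$.

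(iii) *Helmholtz currents.* The horizontal, vertical and thermal components of $(u_{Ef}\cdot\nabla)Eg$ are

$$\begin{gathered}W'^2\sum_i\partial_if\,\nabla_\perp\partial_ig+k_0^2WW''f\nabla_\perp g,\\ k_0^2WW'(\nabla_\perp f\cdot\nabla_\perp g+k_0^2fg),\qquad W'\Theta\,\nabla_\perp f\cdot\nabla_\perp g+k_0^2W\Theta'fg .\end{gathered} \tag{16}$$

The last two are symmetric in $f$ and $g$, and so is $Ef\cdot\partial_zEg$. These cancel in $\mathcal A$. Furthermore,

$$Ef\cdot\nabla_\perp Eg=\sigma^{-1}W'^2\sum_i\partial_if\,\nabla_\perp\partial_ig+(\sigma^{-1}k_0^4W^2+\Theta^2)f\nabla_\perp g .$$

Put $j(f,g)=f\nabla_\perp g-g\nabla_\perp f$. We obtain $\mathcal A(E\psi,E\psi_t;Y)=\int v_Y\cdot G$, with

$$G=2\sigma^{-1}W'^2\sum_{i=1}^2j(\partial_i\psi,\partial_i\psi_t)+\big(\sigma^{-1}k_0^2W(W''+k_0^2W)+\Theta^2\big)\,j(\psi,\psi_t).$$

This horizontal force is even in $z$, and $\|G\|\lesssim r$ by Eq. (11). Each of its currents satisfies

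$$\nabla_\perp\cdot j(f,f_t)=fDf_t-f_tDf=\partial_t(fDf)-2f_tDf. \tag{17}$$

(iv) *Elimination of $Y$.* Let $\Xi=(v^*,w^*,\theta^*)$ be the steady linear response to $G$. It is the admissible field of type $Y$ with $a(\Xi,\Phi)=\int v_\Phi\cdot G$ for all admissible $\Phi$. By Eq. (4) it exists, and $\|\Xi\|_1\lesssim r$. Taking $\Phi=\Xi$ in Eq. (3) gives

$$\int v_Y\cdot G=-(Y_t,\Xi)-b(Y,Y,\Xi)-b(X,H,\Xi)-b(H,E\psi,\Xi)-b(E\psi,E\psi,\Xi).$$

The first four terms are $O\big(r(\|Y_t\|+J\|Y\|_1+n)\big)$.

(v) *The last term.* For $f=g=\psi$, the horizontal component in Eq. (16) is the horizontal gradient of

$$\tfrac12\big(W'^2|\nabla_\perp\psi|^2+k_0^2WW''\psi^2\big).$$

Since $\nabla_\perp\cdot v^*=-\partial_zw^*$, the term $b(E\psi,E\psi,\Xi)$ involves $\Xi$ only through $w^*$, $\partial_zw^*$ and $\theta^*$. Eliminating the pressure from the equations for $\Xi$ gives

$$\Delta^2w^*+\sqrt R\,\Delta_\perp\theta^*=\partial_z\nabla_\perp\cdot G,\qquad\Delta\theta^*+\sqrt R\,w^*=0,$$

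with $w^*=\partial_zw^*=\theta^*=0$ on the plates.

At each wavevector this is a boundary value problem for odd functions of $z$, with coefficients polynomial in $|q|^2$. It is uniquely solvable for $q\ne0$ by Eq. (4), and for $q=0$ by inspection. Its solution operator is therefore smooth in $q$, including at $q=0$. As $G$ is band-limited, $w^*$ and $\theta^*$ are sums of filters applied to the divergences (17).

It follows that $b(E\psi,E\psi,\Xi)$ is a finite sum of terms

$$\int Q\,\mathcal K\,\nabla_\perp\cdot j(f,f_t)=\frac d{dt}\int Q\,\mathcal K(fDf)-\int Q_t\,\mathcal K(fDf)-2\int Q\,\mathcal K(f_tDf),$$

where $Q$ is $\psi^2$ or $|\nabla_\perp\psi|^2$, and $f$ is $\psi$, $\partial_1\psi$ or $\partial_2\psi$.

By Eq. (11), $\|Q_t\|\lesssim r$ and $\|fDf\|\lesssim n$. In the last integral, write $\mathcal K$ as a convolution. Pair one factor of $Q$ with $f_t$ and the other with $Df$, and apply the Cauchy-Schwarz inequality and Eq. (11). The last two integrals are thus $O(nr)$. The differentiated integral is $O(n\|\psi\|_{L^4}^2)$, and we absorb it into $\mathcal F$. ∎

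**Lemma 2.** *If $J$ is small, then*

$$\tfrac d{dt}\|Y_t\|^2+c\|Y_t\|_1^2\lesssim r^2, \tag{18}$$

$$\tfrac d{dt}\|\partial_tX_s\|^2+c\|\partial_tX_s\|_1^2\lesssim J(r^2+\|Y_t\|^2), \tag{19}$$

$$\tfrac d{dt}\|X_t\|^2+2a(X_t,X_t)\lesssim r^2+\|Y_t\|^2. \tag{20}$$

*Proof.* Differentiate Eqs. (3) and (2) in time, and test with $Y_t$, $\partial_tX_s$ and $X_t$ in turn. In each nonlinear term, move the derivative onto the test function. By Eq. (12), the nonlinear terms in the three cases are bounded by constant multiples of

$$r\|Y_t\|_1+J\|Y_t\|_1^2,\qquad J^{1/2}(r+\|Y_t\|)\|\partial_tX_s\|_1,\qquad r^2+r\|Y_t\| .$$

Now apply Eq. (4) and Young's inequality. ∎

### E. Lifetimes at arbitrary aspect ratio

We now prove Theorem 1. At late times $I\le2J$, so both lemmas apply. Put

$$N_t=\langle N(\psi_t)^2\rangle^{1/2},\qquad N_D=\langle N(D\psi)^2\rangle^{1/2}.$$

Averaging Eqs. (18) and (19) gives $[Y_t]_1^2\lesssim\langle r^2\rangle$ and $[\partial_tX_s]_1^2\lesssim J\langle r^2\rangle$. Hence $\langle r^2\rangle\lesssim N_t^2+J^2\langle r^2\rangle$. For small $J_0$ we conclude that

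$$\langle r^2\rangle+[Y_t]_1^2\lesssim N_t^2\lesssim J[\psi_t]^2,\qquad[X_t]\asymp[\psi_t]. \tag{21}$$

By Eq. (10), $\langle n^2\rangle^{1/2}\lesssim N_D+J[Y]_1$. The average of Eq. (14) is therefore

$$[X_t]^2\lesssim N_t\,(N_t+N_D+J[Y]_1).$$

By Eq. (21), the term $N_t^2$ can be absorbed on the left. This leaves the central estimate

$$[\psi_t]^2\lesssim N_t\,(N_D+J[Y]_1). \tag{22}$$

Choose $k_0=\bar k$. Then $N_D\lesssim J^{1/2}[D\psi]\lesssim J^{1/2}[\psi]/\xi$. Using Eqs. (9), (10) and (21) in Eq. (22) gives

$$\tau^{-1}\lesssim J\big(\xi^{-1}+J^{1/2}\min(h,J^{1/2})\big).$$

Since $\xi^{-1}\lesssim h$, both inequalities in Eq. (6) follow. ∎

### F. Lifetimes without an assumption on the amplitude

We now prove Theorem 2. Constants may depend on $K$, and we take $k_0=k_c$. In Steps 1–4 we repeat the cell periodically, so that its side $\Gamma_1$ lies between $K/h$ and $2K/h$. Norms in those steps refer to the enlarged cell.

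**Step 1: the energy.** We use a background temperature profile, in the manner of Ref. [12]. Let $\zeta(z)$ vanish on the plates, with $\zeta'=W\Theta-\int W\Theta\,dz$. Since $W\Theta$ is not constant, $\int W_k\Theta_k\zeta'\,dz$ is positive for $|k-k_c|\le\delta_0$, provided $\delta_0$ was chosen small.

The horizontal mean of $w$ vanishes, and that of $\theta$ belongs to $U_s$. Hence

$$\frac d{dt}\int\theta\zeta=\int w\theta\zeta'-\int\partial_z\theta\,\zeta'\ge c\|PU\|^2-C\|U_s\|^2-Ch^{-1}\|U_s\|_1 .$$

Put $\mathcal E=\|U\|^2-B\epsilon\int\theta\zeta$, with $B$ large and fixed. The energy inequality and Eq. (5) give $d\mathcal E/dt\le-c\mathcal D+C\epsilon$ in integrated form. Also $\mathcal E=\|U\|^2+O(h\|U\|)$ and $\mathcal D\ge\epsilon\|U\|^2$. By Gronwall's inequality, at all late times

$$\|U\|\lesssim1,\qquad\int_t^{t+3/\epsilon}\mathcal D\lesssim1. \tag{23}$$

**Step 2: bounds at a fixed time.** Consider a smooth solution at a late time when $\mathcal D$ is small, and put

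$$\mathcal G=\epsilon+\mathcal D+\|\partial_tU_s\|^2 .$$

An annulus of width $\mu\ge h$ about the critical circle contains $O(\mu\Gamma_1^2)$ wavevectors. Summing over dyadic annuli gives $\|\psi\|_{L^\infty}^2\lesssim\mu\|\psi\|^2+\mu^{-1}\|\delta\psi\|^2$. With $\mu^2=\epsilon+\mathcal D$,

$$\|\psi\|_{L^\infty}^2\lesssim(\epsilon+\mathcal D)^{1/2}. \tag{24}$$

The Stokes regularity estimate and the splitting $U=V+(U-V)$ give, respectively,

$$\|U_s\|_{H^2}\lesssim\|\partial_tU_s\|+\|U_s\|+\|u\cdot\nabla U\|,$$

$$\|u\cdot\nabla U\|\lesssim\|\psi\|_{L^4}^2+(\|\psi\|_{L^\infty}+\|U_s\|_{H^2})\,\mathcal D^{1/2}.$$

The constants here, like those in the Sobolev inequalities, are uniform in the size of the cell. Since $\mathcal D$ is small and $\|\psi\|_{L^4}^2\le\|\psi\|_{L^\infty}\|\psi\|$,

$$\|U_s\|_{H^2}\lesssim\mathcal G^{1/2}+\|\psi\|_{L^4}^2,\qquad\|u\cdot\nabla U\|^2\lesssim(\epsilon+\mathcal D)^{1/2}+\mathcal D\|U_t\|^2. \tag{25}$$

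The odd profiles $W'\Theta$ and $W\Theta'$ are both negative just below the top plate. We can therefore choose an odd $\zeta_1(z)$, vanishing on the plates, whose integrals against both are positive. Take $\Phi=(0,\zeta_1\psi^2)$ in Eq. (3). Then $\|\Phi\|_1\lesssim\|\psi\|_{L^4}^2$, and Eq. (16) gives $b(E\psi,E\psi,\Phi)\gtrsim\|\psi\|_{L^4}^4$.

All the other terms are $O(\mathcal G^{1/2}\|\Phi\|_1)$. This follows from $|b(F,G,\Phi)|\lesssim\|F\|_1\|G\|_1\|\Phi\|_1$ together with $\|X\|_1\lesssim1$ and $\|H\|_1+\|Y\|_1\lesssim\mathcal D^{1/2}$. Hence $\|\psi\|_{L^4}^2\lesssim\mathcal G^{1/2}$. With Eqs. (24) and (25) we obtain, when $\mathcal G$ is small,

$$\sup I+\|I\|+\|\psi\|_{L^4}^2\lesssim\mathcal G^{1/2}. \tag{26}$$

**Step 3: smallness persists.** We claim that there is a constant $A$ with the following property. If $\mathcal G(t_0)\le g$ with $g$ small enough, then $\mathcal G\le Ag$ for as long as $L=\int_{t_0}^t\mathcal D$ does not exceed $1/A$.

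Assume that $\mathcal G\le Ag$ on $[t_0,t]$. By Eq. (26) we may use the lemmas with $J=C(Ag)^{1/2}$. Then

$$r^2\lesssim J(\|X_t\|^2+\|\partial_tX_s\|_1^2),\qquad n+J\|Y\|_1\lesssim(J\mathcal D)^{1/2}.$$

Put $\Lambda=g+\int_{t_0}^t\|X_t\|^2$. Integrating Eqs. (18) and (19) gives

$$\int r^2\lesssim J\Lambda,\qquad\|\partial_tU_s(t)\|^2+\int\|\partial_tU_s\|_1^2\lesssim g+J\Lambda. \tag{27}$$

Equation (18) also gives $\|Y_t(s)\|\lesssim g^{1/2}e^{-c(s-t_0)}+y(s)$, with $\int y^2\lesssim J\Lambda$. Integrating Eq. (14), we find

$$\mathcal F(t)-\mathcal F(t_0)+2\int\|X_t\|^2\lesssim g+J\Lambda+J(\Lambda L)^{1/2}+(JA)^{1/2}g .$$

The error term in Eq. (13) is $O(\mathcal G^{5/4})$. Thus $\mathcal F(t_0)\lesssim g$, and by Eq. (5),

$$\mathcal F(t)\ge c\mathcal D-C(g+\|Y_t\|^2)$$

once $g$ is small in terms of $A$. We combine these bounds with Eq. (27), absorb $J\Lambda$, and use Young's inequality and $J^2\lesssim Ag$. The result is

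$$\mathcal G(t)+\Lambda\le C_1g(1+AL),$$

with $C_1\ge1$ independent of $A$. Choosing $A=4C_1$ improves the assumption to $\mathcal G\le Ag/2$. The claim follows by continuity.

By Eq. (23), an interval of length $3/\epsilon$ splits into a bounded number of pieces with $L\le1/A$. Therefore, if $\mathcal G(t_0)\le g$ with $g$ small,

$$\mathcal G\lesssim g\ \text{ on }[t_0,t_0+3/\epsilon],\qquad\int_{t_0}^{t_0+3/\epsilon}\|\partial_tU_s\|^2\lesssim g. \tag{28}$$

**Step 4: every solution becomes small.** By Eq. (23), each late interval of length $1/\epsilon$ contains a time $t_0$ at which $\mathcal D\lesssim\epsilon$ and from which the energy inequality holds. After $t_0$ the solution is strong. Testing with $U_t$ and using Eq. (25) gives

$$\tfrac d{dt}a(U,U)+\tfrac12\|U_t\|^2\lesssim(\epsilon+\mathcal D)^{1/2}$$

while $\mathcal D$ is small. Since $\mathcal D\lesssim a(U,U)+C\epsilon$, it follows that $\mathcal D\lesssim\epsilon$ on $[t_0,t_0+h]$, and that $\int\|U_t\|^2\lesssim\epsilon$ over this interval. So $\mathcal G\lesssim h$ at some time in it.

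Apply Eq. (28) with $g\asymp h$. Together with Eq. (23), it provides a time within a further $1/\epsilon$ at which $\mathcal G\lesssim\epsilon$. Apply Eq. (28) again from that time, with $g\asymp\epsilon$.

The initial interval was arbitrary, so the solution is smooth and $\mathcal G\lesssim\epsilon$ at all late times. Returning to the original cell, Eq. (26) gives

$$J\lesssim h,\qquad\|I\|\lesssim h\Gamma/\Gamma_1\lesssim\epsilon\Gamma. \tag{29}$$

In particular $J\le J_0$, so Eqs. (9), (10), (21) and (22) hold.

**Step 5: the curvature of the ring.** Inserting $J\lesssim h$ into Theorem 1 would give only $\tau\gtrsim1/\epsilon$. To gain more, we use the fact that a function with its spectrum near a circle cannot concentrate freely.

The Stein-Tomas theorem [13] states that the Fourier transform of an $L^2$ density on a circle belongs to $L^6(\mathbb R^2)$, with a corresponding norm bound. Integrating over radii gives $\|f\|_{L^6}\lesssim\mu^{1/2}\|f\|$ when $\hat f$ is supported in an annulus of width $\mu$ within the ring.

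The same bound holds on the torus for $\mu\ge1/\Gamma$. To see this, multiply $f$ by a Schwartz function of $x/\Gamma$ that exceeds one on the cell and has small Fourier support. Interpolation with $L^2$ then gives $\|f\|_{L^4}\lesssim\mu^{3/8}\|f\|$.

We sum over dyadic annuli and use $N(f)^2\le\|I\|\,\|f\|_{L^4}^2$ with Eq. (29). For every $f$ with spectrum in the ring,

$$N(f)^2\lesssim m\big(\|f\|^2+\mu^{-1}\||\delta|^{1/2}f\|^2\big),\qquad m=\epsilon\Gamma\mu^{3/4}. \tag{30}$$

Choose $\mu=M\Gamma^{-4/5}$, with $M\ge K$ a large constant. Then

$$\mu\ge h,\qquad m=M^{3/4}\epsilon\Gamma^{2/5}\ge\epsilon,\qquad m/\mu^2\le K^2M^{-5/4}.$$

*The factor $N_t$.* Averaging Eq. (20), and using Eqs. (5) and (21), gives $[\delta\psi_t]^2\lesssim\epsilon[\psi_t]^2+N_t^2$. Since $|\delta|/\mu\le1+\delta^2/\mu^2$, Eq. (30) yields

$$N_t^2\lesssim m[\psi_t]^2+(m/\mu^2)N_t^2 .$$

For large $M$ the last term is absorbed, and

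$$N_t\lesssim m^{1/2}[\psi_t]. \tag{31}$$

*The factor $N_D$.* Let $\Sigma=[\,|\delta|^{3/2}PX]$, and take $\Phi=|\delta|PX$ in Eq. (2). The term $(X_t,\Phi)$ averages to zero. By Eq. (9) and interpolation, $\langle a(X,\Phi)\rangle\ge c\Sigma^2-Ch^3[\psi]^2$.

The field $\Phi$ is a filter applied to its own signal $f$. The two nonlinear terms are therefore $O(\|Y\|N(f))$. Equations (9) and (30) give

$$\Sigma^2\lesssim h^3[\psi]^2+h[\psi]\,m^{1/2}\big(h[\psi]+\mu^{-1/2}\Sigma\big).$$

As $h$ and $m^{1/2}$ are $O(\mu)$, we get $\Sigma^2\lesssim\mu h^2[\psi]^2$. Also $[X_s]^2\lesssim h^3[\psi]^2$, by Eqs. (9), (10) and (29). Hence $[\,|\delta|^{3/2}\psi]^2\lesssim\mu h^2[\psi]^2$. Applying Eq. (30) to $D\psi$ gives

$$N_D\lesssim m^{1/2}h\,[\psi]. \tag{32}$$

Finally, $J[Y]_1\lesssim h^2[\psi]\le m^{1/2}h[\psi]$. Substituting this and Eqs. (31) and (32) into Eq. (22), we obtain

$$\tau^{-1}\lesssim mh\lesssim\Gamma^{2/5}\epsilon^{3/2},$$

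which is Eq. (8). ∎

## IV. Discussion

The exponents of Ref. [1] give $\beta-\alpha=1.00\pm0.07$, if their errors are independent. They therefore satisfy the second inequality in Eq. (7) with equality. The pair $(\alpha,\beta)=(1/2,3/2)$, with which those data were judged consistent, is the smallest that Eq. (7) allows. This suggests that the two power laws have a common origin. The energy balance limits the width of the ring, and the width of the ring limits the speed of the dynamics.

The data were also fitted by $\tau\propto(\epsilon-\epsilon_c)^{-1}$ with $\epsilon_c\simeq0.22$ [1]. Our bounds do not exclude a positive threshold. They do show that such a law cannot persist with $\epsilon_c=0$, since $\epsilon\tau\to\infty$ at onset. This holds at every aspect ratio if $J=o(\epsilon^{1/2})$, and for all solutions in the cells of Theorem 2.

The results have the following limits.

- They are lower bounds on $\tau$. No finite upper bound can hold for all solutions, since steady rolls have $\tau=\infty$. We have not proved that SDC attains the bounds.
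- They are asymptotic, with constants that we have not evaluated, and they concern periodic cells. The experiment had sidewalls, and SDC appeared only above $\epsilon\approx0.25$. Its $\tau$ was fitted near the peak of the ring, whereas ours is averaged over the ring. The agreement of the exponents is thus evidence for the mechanism, and not a derivation of the measured curves.
- The scaling $J=O(\epsilon)$ is a hypothesis. It is expected to fail at the focus of a large target pattern [14]. Theorem 2 allows for any such concentration, at the cost of the factor $\Gamma^{2/5}$ and the restriction on $\Gamma$. Whether $\tau\gtrsim\epsilon^{-3/2}$ holds with neither assumption remains open.

The proof relies on the no-slip condition, which damps the mean flow at all wavelengths, and on the symmetry of the linear problem. It does not apply to stress-free plates or to rotating layers. Those are the settings in which chaos directly at onset is well known [2,9].

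## V. Conclusion

We have constructed an approximate Lyapunov functional for the full Boussinesq equations near onset, with errors controlled uniformly in the aspect ratio. It yields an inequality between the correlation time, the correlation length and the intensity of any weak convective state. Under the usual amplitude scaling, the correlation time diverges at least as fast as $\epsilon^{-3/2}$, and the exponents measured for SDC lie on the boundary of the allowed range. In cells of side at most $K\epsilon^{-1/2}$, every convecting solution has a correlation time at least of order $\epsilon^{-13/10}$.
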